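\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fr}{\mathfrak{f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Stability of the lens singularity of mean curvature flow with triple junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the self-shrinking lens in $\R^3$ is a stable singularity of mean curvature flow with triple junctions, and that tangent flows modelled on it are unique. No symmetry or convexity is assumed of the perturbation. For the flow with a constant acute contact angle, we prove in every dimension that the convex rotational shrinker is unique and dynamically stable. Both results rest on the determination of all nonnegative eigenvalues of the linearized flow.
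\end{abstract}

\maketitle

\section{Introduction}
Grain boundaries move by mean curvature flow (MCF) and meet in threes at angles of $120^\circ$. The simplest way for a grain with an edge to disappear is as a lens: a small grain lies on the interface between two large ones and shrinks to a point. Baldi, Haus and Mantegazza \cite{BHM} constructed a self-similar solution of this shape in $\R^3$. It consists of two rotational caps and the exterior of a flat disk. Such a solution describes what one actually observes only if the singularity survives perturbation. For smooth hypersurfaces, the sphere has this property by Huisken's theorem \cite{Hu84}, while all singularity models other than spheres and cylinders are unstable by the work of Colding and Minicozzi \cite{CM12}. This paper settles the stability problem for the lens. Informally, the answer is as follows.

\begin{theorem*}
Suppose that a MCF with triple junctions in $\R^3$ has the lens as a tangent flow at some point. Then this tangent flow is unique, and every sufficiently close flow has a lens singularity at a nearby point. The rescaled flows converge to the lens exponentially fast.
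\end{theorem*}

Section \ref{sec:main} contains the precise version. It applies to the weak flows of Schulze and White \cite{SW}, which include those they construct by Ilmanen's elliptic regularization \cite{Ilm}, so the flows may have other singularities elsewhere. A lens that is symmetric under reflection in its flat sheet amounts to a surface meeting a plane at $60^\circ$. For the contact angle problem we prove stability for every acute angle and in every dimension.

Much more was known for curves. Schn\"urer et al.\ \cite{Lens} proved that convex symmetric lens-shaped networks converge to the self-similar lens, and Bellettini and Novaga \cite{BN} studied nonconvex ones. Chang \cite{Chang} showed that several other planar shrinkers are unstable. In higher dimensions, short-time existence is due to Freire \cite{Fre} for graphs with a contact angle, and to Depner, Garcke and Kohsaka \cite{DGK} and Schulze and White \cite{SW} for triple junctions. Stahl \cite{Sta} proved convergence to a hemisphere when the contact angle is $90^\circ$. The formal limit of small angles is the parabolic Bernoulli problem, whose radial shrinkers and their spectra were recently studied by Liu, Munoz and Zhao \cite{LMZ}. We know of no earlier stability result, even a linear one, for a singularity of surfaces with triple junctions. Our results are local in nature: we do not classify nonsymmetric shrinkers far from the lens.

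The main difficulty is that the profile of the lens is not explicit. We obtain a sharp inequality between its principal curvatures. This inequality shows that adding a quadratic form to the \emph{square} of the support function gives a supersolution of the Jacobi equation with exactly the right boundary condition. The squared support function plays a related role for closed curves in \cite{And}. This supersolution controls the symmetric perturbations. Among the others there is a mode in which the flat sheet slides vertically along the grain, and we treat it with an explicit multiplier. Apart from Lemma \ref{lem:forward}, this is the one step tied to $\R^3$. The passage to the nonlinear flow follows Simon's blow-up method \cite{Sim}, in a Gaussian form similar to \cite{LSS}, with errors handled by interpolation as in \cite{CM15}.

Section \ref{sec:prelim} fixes the notation and states the results. Section \ref{sec:cap} treats a single cap and proves the theorem on contact angles. Section \ref{sec:lens} determines the nonnegative spectrum of the lens, and Section \ref{sec:flow} deduces its stability.

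\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Basic notation}
Let $n\ge2$ and $m=n-1$. In $\R^{n+1}$, let $\e$ be the last basis vector, $z=x\cdot\e$, $\rho$ the distance to the $z$-axis, and $\e_\rho$ the gradient of $\rho$. We write $B_r$ for the ball of radius $r$ about the origin and $\gamma=e^{-|x|^2/2}$. A hypersurface $\Sigma$ with unit normal $\nu$ is a \emph{shrinker} if $H=x\cdot\nu$, where $H=\operatorname{div}_\Sigma\nu$. Then $\sqrt{-2t}\,\Sigma$ is a MCF. The linearization of $x\cdot\nu-H$ under a variation with normal component $\varphi$ is
\[
L\varphi=\Delta\varphi-x\cdot\nabla\varphi+(|A|^2+1)\varphi .
\]
For a vector $y$ and a skew matrix $B$ one has (see \cite{CM12})
\begin{equation}\label{eq:sym}
L(x\cdot\nu)=2\,x\cdot\nu,\qquad L(y\cdot\nu)=y\cdot\nu,\qquad L(Bx\cdot\nu)=0 .
\end{equation}

\subsection{Caps and the lens}
Let $\theta\in(0,\pi/2)$. A \emph{convex cap with contact angle $\theta$} is a compact smooth hypersurface in $\{z\geq0\}$, with boundary in $\{z=0\}$ and positive principal curvatures, whose Gauss map is a diffeomorphism onto $C_\theta=\{\xi\in\mathbb S^n:\xi\cdot\e\ge\cos\theta\}$. Theorem \ref{thm:cap} shows that exactly one such cap $\Sigma_\theta$ is a shrinker invariant under rotations about the $z$-axis.

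\begin{definition}
Let $n=2$. The \emph{lens} is $\Lambda=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, where $\Sigma_1=\Sigma_{\pi/3}$, $\Sigma_2$ is its mirror image in $\{z=0\}$, and $\Sigma_3=\{z=0,\ \rho\ge\rho_0\}$. Here $\rho_0$ is the radius of the circle $\Gamma=\partial\Sigma_1$. The \emph{lens flow} is $\sqrt{-2t}\,\Lambda$, $t<0$, with multiplicity one.
\end{definition}

\subsection{Weak flows with triple junctions}
By a \emph{flow} we mean a two-dimensional integral Brakke flow $\M=\{\mu_t\}_{t>t_0}$ in $\R^3$ (see \cite{Bra,Ilm}) such that
\begin{equation}\label{eq:area}
\mu_t(x+B_r)\le K_0r^2\quad\text{for all }x,\ r,\ t .
\end{equation}
The constant $K_0$ is arbitrary but fixed. A flow is \emph{smooth} near a space-time point if, in a neighbourhood, it is empty, or a smooth multiplicity-one MCF, or three such flows meeting at $120^\circ$ along a smoothly moving curve. Let $\mathbf Y$ denote three half-planes meeting at $120^\circ$.

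\begin{definition}[\cite{SW}]
A flow is \emph{$Y$-regular} if it is smooth near every point of Gaussian density one, and near every point where a static multiplicity-one $\mathbf Y$ is a tangent flow.
\end{definition}

We use the following results of Schulze and White \cite{SW}, which extend \cite{Wh05}. The second assertion is their local regularity theorem, applied at a scale where the limit is close to a static plane or $\mathbf Y$.

\begin{theorem}\label{thm:SW}
A weak limit of $Y$-regular flows is $Y$-regular. The convergence is smooth near every point near which the limit is smooth.
\end{theorem}

We also need to know that a junction cannot dissolve suddenly.

\begin{lemma}\label{lem:forward}
If a tangent flow $\mathcal N$ of a $Y$-regular flow at $X$ agrees for $t<0$ with a static multiplicity-one $\mathbf Y$, then the flow is smooth near $X$.
\end{lemma}
\begin{proof}
The flow $\mathcal N$ is $Y$-regular, and its Gaussian densities are at most $3/2$ by Huisken's monotonicity formula \cite{Hu90}. Suppose that the value $3/2$ is attained at a positive time. Then $\mathcal N$ is backward self-similar about that point, so it equals $\mathbf Y$ up to that time. Thus $\mathcal N$ is smooth near the origin, and Theorem \ref{thm:SW} gives the claim.

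Otherwise all densities at positive times are below $3/2$. A stationary integral $2$-cone with density below $3/2$ is a plane of multiplicity one, since its link can have no junction. By White's stratification theorem \cite{Wh97}, the singular set of $\mathcal N$ in $\{t>0\}$ then has parabolic dimension at most one. Hence almost every positive time slice is a smooth properly embedded surface. But a unit circle about the edge of $\mathbf Y$ meets $\mathbf Y$ transversally in three points of density one. It therefore meets the slices for small $t>0$ transversally in exactly three points, which is impossible by parity.
\end{proof}

A \emph{frame} $\fr=(x_0,T,O,r)$ consists of a space-time point, a rotation and a scale, with $T-r^2/2>t_0$. It defines the \emph{rescaled flow}
\[
\mu^{\fr}_s(U)=r^{-2}e^{2s}\,\mu_{T-r^2e^{-2s}/2}(x_0+re^{-s}OU),\qquad s\ge0,
\]
which moves with velocity $\Phi=\vec H+x^\perp$. We call $(x_0,T)$ a \emph{lens singularity} if, for some $O$ and $r$, the rescaled flow converges to $\Lambda$ as $s\to\infty$, smoothly on compact sets and at an exponential rate in $s$. The tangent flow at such a point is unique for $t<0$.

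\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm:lens}
Let $\M$ be a $Y$-regular flow. Suppose that one of its tangent flows at $X=(x_0,T)$ is, for $t<0$, a rotation of the lens flow. Then the following hold.
\begin{enumerate}
\item $X$ is a lens singularity of $\M$.
\item If $Y$-regular flows $\M^j$ converge weakly to $\M$ for $t<T$, then for all large $j$ the flow $\M^j$ has a lens singularity $X_j$, and $X_j\to X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cap}
Let $n\ge2$ and $\theta\in(0,\pi/2)$.
\begin{enumerate}
\item Exactly one convex cap $\Sigma_\theta$ with contact angle $\theta$ is a shrinker invariant under rotations about the $z$-axis.
\item Every convex cap with contact angle $\theta$ that is sufficiently $C^3$-close to $\Sigma_\theta$ evolves by MCF with contact angle $\theta$, through convex caps $M_t$, to a point $x_0\in\{z=0\}$ at a finite time $T$. The support function of $(M_t-x_0)/\sqrt{2(T-t)}$ converges in $C^2$ to that of $\Sigma_\theta$, with error bounded by a positive power of $T-t$.
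\end{enumerate}
\end{theorem}

\section{Stability of the cap with contact angle}\label{sec:cap}
We first prove the curvature inequality for the profile and then use it to locate the spectrum.

\subsection{The profile}
Parametrize the profile of a rotational shrinker by arc length, starting on the axis at height $z_0>0$. Let $\alpha$ be the angle between $\nu$ and $\e$, so that $\rho'=\cos\alpha$ and $z'=-\sin\alpha$. The principal curvatures are $k=\alpha'$ and, with multiplicity $m$, $\kappa=\sin\alpha/\rho$. Put
\[
h=x\cdot\nu=\rho\sin\alpha+z\cos\alpha,\qquad w=\rho\cos\alpha-z\sin\alpha,\qquad q=k-\kappa .
\]
The shrinker equation is $h=k+m\kappa$, and
\begin{equation}\label{eq:basic}
\begin{gathered}
z=h\cos\alpha-w\sin\alpha,\qquad \rho=h\sin\alpha+w\cos\alpha,\\
h'=kw,\qquad w'=1-kh,\qquad \kappa'=\frac{q\cos\alpha}{\rho},\qquad \gamma'=-w\gamma .
\end{gathered}
\end{equation}
For a graph $z=f(\rho)$ the equation reads
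\begin{equation}\label{eq:graph}
\frac{f''}{1+f'^2}+\Bigl(\frac m\rho-\rho\Bigr)f'+f=0,\qquad f(0)=z_0,\quad f'(0)=0 .
\end{equation}
By the usual contraction argument for radial equations, this problem has a unique regular solution, which depends smoothly on $z_0$.

\begin{lemma}\label{lem:profile}
If $0<z_0<\sqrt n$, the profile first meets $\{z=0\}$ at an angle $\Theta(z_0)\in(0,\pi/2)$. Off the axis, up to and including that point,
\begin{equation}\label{eq:key}
w>0,\qquad k>\kappa>0,\qquad kz<\kappa h\cos\alpha .
\end{equation}
The function $\Theta$ is smooth, with limits $0$ at $z_0=0$ and $\pi/2$ at $z_0=\sqrt n$. No $z_0\ge\sqrt n$ gives a convex cap with acute contact angle.
\end{lemma}
\begin{proof}
The height $z_0=\sqrt n$ gives the round sphere, so assume $z_0\ne\sqrt n$. Let $E=kz-\kappa h\cos\alpha$. By \eqref{eq:basic} and $k'=kw-mq\cos\alpha/\rho$,
\[
E'=kw(z-2\kappa\cos\alpha)-\frac{q\cos\alpha}{\rho}(mz+h\cos\alpha).
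\]
Substituting $\kappa w=(h\cos\alpha-z)/\rho$ and $h=k+m\kappa$ gives the second of the identities
\begin{equation}\label{eq:three}
(\rho^nq)'=\rho^nkw,\qquad
(\rho^{m-1}\gamma E)'=-2\rho^{m-2}\gamma\,hq\cos^2\alpha,\qquad
kw\sin\alpha=qh\cos\alpha-E .
\end{equation}
The other two follow directly from \eqref{eq:basic}. On the axis, $q=E=w=0$, $k=\kappa=z_0/n$ and $w'=1-z_0^2/n$.

Consider an initial arc on which $k>0$ and $\alpha\le\pi/2$; there $h>0$. Suppose that $w$ has one strict sign before some point of this arc. By \eqref{eq:three}, first $q$, then $-E$, and then $w$ have that strict sign at the point itself. Hence $w$, $q$ and $-E$ have the sign of $n-z_0^2$ along the whole arc.

If $z_0>\sqrt n$, then $z>h\cos\alpha\geq 0$ on the arc, which proves the last assertion. If $z_0<\sqrt n$, then $\kappa$ increases and $k\geq z_0/n$, so the arc continues until $\alpha=\pi/2$. There $z=-w<0$. This gives $\Theta<\pi/2$ and \eqref{eq:key}.

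Smoothness of $\Theta$ and its limit at $\sqrt n$ follow from transversality. As $z_0\to0$, the function $f/z_0$ converges locally in $C^1$ to the solution $\sum c_i\rho^i$ of the linearization of \eqref{eq:graph}, where $c_0=1$, $c_1=0$ and $(i+2)(i+n)c_{i+2}=(i-1)c_i$. All of $c_2,c_4,\dots$ are negative, so this solution has a simple zero. Thus $\Theta\to0$.
\end{proof}

\subsection{The spectrum}
Let $\Sigma$ be a cap from Lemma \ref{lem:profile}, with contact angle $\theta$ and outer conormal $\eta$. The linearized contact angle condition is
\begin{equation}\label{eq:robin}
\partial_\eta\varphi=k\cot\theta\,\varphi\quad\text{on }\partial\Sigma .
\end{equation}
By \eqref{eq:basic}, it holds for $h$ and for the horizontal components of $\nu$.

\begin{prop}\label{prop:cap}
The only nonnegative eigenvalues of $L$ with the condition \eqref{eq:robin} are $2$ and $1$. Their eigenspaces are spanned by $h$ and by the $n$ horizontal components of $\nu$, respectively.
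\end{prop}
\begin{proof}
Write $\varphi=h\,\omega\,\mathcal Y_l$, where $\omega$ is a function on the profile and $\mathcal Y_l$ is a spherical harmonic of degree $l$ on $\mathbb S^m$. With $W=h^2\rho^m\gamma$, the equation $L\varphi=(2-\lambda)\varphi$ becomes
\[
\A_l\omega:=\frac{(W\omega')'}{W}-\frac{l(l+m-1)}{\rho^2}\,\omega=-\lambda\omega,\qquad\omega'=0\text{ on }\partial\Sigma .
\]
We must show that $\lambda>2$ except in the listed cases. Put $g=\sin\alpha/h$ and $b=g/\rho=\kappa/h$. By \eqref{eq:sym}, $\A_1g=-g$. By \eqref{eq:basic} and \eqref{eq:key},
\begin{equation}\label{eq:g}
0\le g'=\frac{kz}{h^2}<b\cos\alpha
\end{equation}
off the axis, and $g'$ vanishes exactly on $\partial\Sigma$. Moreover
\begin{equation}\label{eq:g2}
(\A_0+2)g^2=2G,\qquad G:=g'^2+mb^2 .
\end{equation}

\emph{Case $l\ge2$.} Since $l(l+m-1)\ge2n$, we have $(\A_l+2)g^2\le2(g'^2-b^2)<0$. Pairing with the positive first eigenfunction $\omega$ gives $(2-\lambda)\int g^2\omega W<0$, so $\lambda>2$.

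\emph{Case $l=1$.} The first eigenfunction is $g$. Any other eigenfunction $\omega$ has a first interior zero $\sigma$, and we may take $\omega>0$ before it. Rotations that tilt the axis give $\A_1(w/h)=-2w/h$, and $w>0$. Therefore
\[
(\lambda-2)\int_0^\sigma\omega\,\frac wh\,W=-\Bigl(W\omega'\frac wh\Bigr)(\sigma)>0 .
\]

\emph{Case $l=0$.} We claim that $G$ is strictly decreasing. We have $W'/W=m\cos\alpha/\rho-w+2kw/h$. Since $kw\geq0$, the equation $\A_1g=-g$ gives
\[
g''\le-g+wg'+\frac m\rho(b-g'\cos\alpha).
\]
Also $b'=(g'-b\cos\alpha)/\rho$. Hence
\[
\tfrac12G'\le-gg'+wg'^2+\frac m\rho\Bigl(bg'\sin^2\alpha-(b\cos\alpha-g')(b-g'\cos\alpha)\Bigr).
\]
By \eqref{eq:g}, the product subtracted in the bracket is positive, and $wg'\le wb\cos\alpha=g(1-h\kappa)$. Thus
\[
\tfrac12G'<gg'(m\kappa^2-h\kappa)=-k\kappa gg'\le0,
\]
as claimed.

Let $\omega$ be the first nonconstant eigenfunction. It has weighted mean zero and changes sign exactly once, say from negative to positive. Since $g^2$ increases and $G$ decreases, $\int g^2\omega W>0>\int G\omega W$. By \eqref{eq:g2}, $(2-\lambda)\int g^2\omega W=2\int G\omega W$. So $\lambda>2$.
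\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}
Convex caps with contact angle $\theta$ correspond, through $x=\nabla U+U\xi$, to support functions $U$ on $C_\theta$ with
\begin{equation}\label{eq:support}
\nabla^2U+UI>0,\qquad \partial_\alpha U=\cot\theta\,U\ \text{ on }\partial C_\theta .
\end{equation}
The boundary condition says that $z=U\cos\alpha-\partial_\alpha U\sin\alpha$ vanishes. The mean curvature is $H[U]=\operatorname{tr}(\nabla^2U+UI)^{-1}$. At a shrinker, the linearization of $U-H[U]$ is $L$, and the boundary condition in \eqref{eq:support} is \eqref{eq:robin}.

(1) If $\Theta'(z_0)=0$, then the derivative $\varphi$ of the support function with respect to $z_0$ satisfies $L\varphi=0$ and \eqref{eq:robin}, and equals $1$ on the axis. This contradicts Proposition \ref{prop:cap}. So $\Theta$ is a bijection from $(0,\sqrt n)$ onto $(0,\pi/2)$, and Lemma \ref{lem:profile} gives the claim.

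(2) Let $h$ be the support function of $\Sigma_\theta$. Let $\mathcal X_0$ be the little H\"older space of order $1/2$ on $C_\theta$, and $\mathcal X_1$ the little H\"older space of order $2+1/2$ with the boundary condition in \eqref{eq:support}. The rescaled flow is
\begin{equation}\label{eq:resc}
\partial_sU=U-H[U].
\end{equation}
Its right side is a smooth map from a neighbourhood of $h$ in $\mathcal X_1$ to $\mathcal X_0$, and its derivative $L$ at $h$ is sectorial \cite[Chapter 3]{Lun}. By Proposition \ref{prop:cap}, $L$ has no spectrum on the imaginary axis. The projection $\Pi$ onto its unstable space has range $\{ch+y\cdot\xi:c\in\R,\ y\perp\e\}$.

The stable manifold theorem \cite[Section 9.1]{Lun} now gives a Lipschitz map $\Psi$ from a neighbourhood of $0$ in $\mathcal X_1\cap\ker\Pi$ to the range of $\Pi$, with $\Psi(0)=0$, such that the solution of \eqref{eq:resc} starting from $h+v+\Psi(v)$ exists for all $s\geq0$, stays close to $h$, and converges to $h$ exponentially in $\mathcal X_1$.

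Let $h+v_0$ be the initial support function, so $v_0$ is small in $\mathcal X_1$. By Brouwer's theorem, the equation
\[
(c-1)h+y\cdot\xi=\Psi\bigl(c(I-\Pi)v_0\bigr)-c\,\Pi v_0
\]
has a solution $(c,y)$ near $(1,0)$. It says that $c(h+v_0)+y\cdot\xi$ lies on the stable manifold. Let $U(s)$ be the corresponding solution of \eqref{eq:resc}. Then $c^{-1}(e^{-s}U(s)-y\cdot\xi)$, at time $t=(1-e^{-2s})/(2c^2)$, is the support function of the required flow. \qed

\section{Linear stability of the lens}\label{sec:lens}
From now on $n=2$ and $\theta=\pi/3$. Along $\Gamma$, the outer conormals of the three sheets and our choice of normals are
\[
\eta_{1,2}=\cos\theta\,\e_\rho\mp\sin\theta\,\e,\quad\eta_3=-\e_\rho,\qquad
\nu_{1,2}=\cos\theta\,\e\pm\sin\theta\,\e_\rho,\quad\nu_3=-\e .
\]
Both triples sum to zero. The curvatures $k_i=\partial_{\eta_i}\nu_i\cdot\eta_i$ are $k$, $-k$ and $0$.

Let $\HH$ be the space of triples $\varphi=(\varphi_i)$ in the Gaussian weighted spaces $H^1(\Sigma_i)$ with $\sum\varphi_i=0$ on $\Gamma$. We write $\|\cdot\|$ for the Gaussian $L^2$ norm. For $\varphi\in\HH$ there is a unique field $Y_\varphi$ normal to $\Gamma$ with $\varphi_i=Y_\varphi\cdot\nu_i$; it is the displacement of the edge. Define
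\[
Q(\varphi,\psi)=\int_\Lambda\bigl(\nabla\varphi\cdot\nabla\psi-(|A|^2+1)\varphi\psi\bigr)\gamma-\int_\Gamma\sum_ik_i(Y_\varphi\cdot\eta_i)\psi_i\,\gamma .
\]
The last sum equals
\[
2k\sin\theta\cos\theta\,\bigl((Y_\varphi\cdot\e_\rho)(Y_\psi\cdot\e_\rho)-(Y_\varphi\cdot\e)(Y_\psi\cdot\e)\bigr),
\]
so $Q$ is symmetric. For smooth $\varphi$, integration by parts gives
\begin{equation}\label{eq:parts}
Q(\varphi,\psi)=-\int_\Lambda\psi L\varphi\,\gamma+\int_\Gamma\sum_ic_i(\varphi)\psi_i\,\gamma,\qquad c_i(\varphi)=\partial_{\eta_i}\varphi_i-k_iY_\varphi\cdot\eta_i .
\end{equation}
By the trace inequality,
\begin{equation}\label{eq:garding}
Q(\varphi,\varphi)\ge\tfrac12\|\nabla\varphi\|^2-C\|\varphi\|^2 .
\end{equation}
The embedding of $\HH$ in the Gaussian $L^2$ space is compact. Hence $-Q$ defines a self-adjoint realization of $L$ with discrete spectrum and junction condition $c_1=c_2=c_3$. The functions in \eqref{eq:sym} satisfy this condition, as one checks from \eqref{eq:basic}.

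\begin{prop}\label{prop:lens}
The nonnegative eigenvalues of $L$ on $\Lambda$ are $2$, $1$ and $0$. Their eigenspaces consist of the functions $c\,x\cdot\nu$, $y\cdot\nu$ and $Bx\cdot\nu$, with $c\in\R$, $y\in\R^3$ and $B$ skew. All other eigenvalues are at most $-\delta$ for some $\delta>0$.
\end{prop}

The proof uses the following multiplier. Put $\beta=\rho-1/\rho$, and let $a(\rho)=1/\cos^2\alpha$ for $\rho<\rho_0$ and $a(\rho)=1$ for $\rho\ge\rho_0$. In the rest of this section, a prime denotes $d/d\rho$.

\begin{lemma}\label{lem:P}
There is a piecewise smooth function $P$ on $(0,\infty)$, continuous except for one upward jump, such that $|P|\le C(\rho+1/\rho)$ and
\begin{equation}\label{eq:P}
P'\ge P^2+a(1-\beta P),
\end{equation}
with strict inequality on $(0,1)$.
\end{lemma}
\begin{proof}
Clearly $1\le a\le4$. On $\Gamma$ we have $k=\beta\sin\theta$ and $\kappa=\sin\theta/\rho_0$, so $k>\kappa$ gives $\rho_0^2>2$. Since $\kappa$ increases, $\sin^2\alpha\le3\rho^2/8$. Hence $1/a\ge1-3\rho^2/8$ for $\rho\le4/3$. Define
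\[
P=\begin{cases}
\rho-2/\rho&(0<\rho\le1),\\
3\rho-4&(1\le\rho\le4/3),\\
4\rho-16/3&(4/3\le\rho\le3/2),\\
3\rho-23/6&(3/2\le\rho<8/5),\\
\beta&(\rho\ge8/5).
\end{cases}
\]
The only jump is at $8/5$, from $29/30$ to $39/40$.

On $(0,1]$ we have $a\le8/5$ and $4\rho^2-\rho^4-2\le\rho^2$, so
\[
\rho^2\bigl(P'-P^2-a(1-\beta P)\bigr)=\rho^2-(a-1)(4\rho^2-\rho^4-2)\ge(2-a)\rho^2>0 .
\]
On $[1,4/3]$ put $t=-P\in[0,1]$. Then $1/a\ge(8+7t)/24$ and $\beta\le\frac23(1-t)$, so
\[
\frac{P'-P^2}{a}\ge\frac{(3-t^2)(8+7t)}{24}\ge1+\frac{7t-5t^2}{8}\ge1+\frac23t(1-t)\ge1-\beta P .
\]
On $[4/3,8/5)$ we have $0\le P\le\beta<1$, so the right side of \eqref{eq:P} is at most $4-3\beta P$. This is at most $4$ throughout, and at most $7/3$ when $\rho\ge3/2$.

Finally, let $\rho\ge8/5$, where $P'=1+\rho^{-2}$. If $\beta\ge1$, the right side of \eqref{eq:P} is at most $1$. If $\beta<1$, then $\rho<2$, and it is at most $4-3(39/40)^2<5/4<P'$.
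\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lens}]
Identify $\Sigma_2$ with $\Sigma_1$ by reflection. Then $\HH$ splits, orthogonally for both $Q$ and the $L^2$ product, into the even part $\{\varphi_2=-\varphi_1,\ \varphi_3=0\}$ and the odd part $\{\varphi_2=\varphi_1\}$. On the even part, $Q$ is twice the form of the problem \eqref{eq:robin}. By Proposition \ref{prop:cap}, this part contributes only the dilation and the horizontal translations.

On the odd part write $\varphi=\omega\,\e\cdot\nu$. The constraint on $\Gamma$ says that the traces of $\omega$ agree, so $\omega$ is a weighted $H^1$ function on $\Sigma_1\cup\Sigma_3$. Since $\e\cdot\nu$ is an eigenfunction with eigenvalue $1$, in polar coordinates $(\rho,\vartheta)$ we obtain
\[
Q(\varphi,\varphi)+\|\varphi\|^2=\iint\Bigl(\frac{\omega_\rho^2}{a}+\frac{\omega_\vartheta^2}{\rho^2}\Bigr)W\,d\rho\,d\vartheta,\qquad
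\|\varphi\|^2=\iint\omega^2W\,d\rho\,d\vartheta .
\]
Here $W=2\rho\gamma\cos\alpha$ for $\rho<\rho_0$ and $W=\rho\gamma$ for $\rho\ge\rho_0$. This weight is continuous because $2\cos\theta=1$. On the cap, $z'=-\tan\alpha$ and $\alpha'=\beta\tan\alpha+z$. It follows that
\[
W'=-a\beta W\quad\text{on both sides of }\rho_0 .
\]
An eigenvalue $\lambda$ of this weighted Dirichlet form corresponds to the eigenvalue $1-\lambda$ of $L$.

Separate variables with angular frequency $l$. For $l=1$, the tilting rotations give $\lambda=1$, with radial factor $w/\cos\alpha$ on the cap and $\rho$ on the plane. This factor is positive by \eqref{eq:key}, so it is the first eigenfunction for $l=1$. All other eigenvalues with $l\ge1$ therefore exceed $1$.

Let $l=0$ and suppose that $\omega$ is an eigenfunction with $0<\lambda\le1$. The function $f=\omega'/a$ is continuous and satisfies $(Wf)'=-\lambda W\omega$. Set $J=W(Pf^2-\lambda f\omega)$. Away from $\rho=8/5$,
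\[
J'=W\bigl[(P'+a\beta P-P^2-\lambda a)f^2+(Pf-\lambda\omega)^2\bigr].
\]
By Lemma \ref{lem:P}, $J$ is nondecreasing, including across the jump. It tends to $0$ at $\rho=0$, where $f=O(\rho)$. It also tends to $0$ along a sequence $\rho\to\infty$, because $W(f^2+\omega^2)$ is integrable. So $J\equiv0$, and the strict inequality forces $f=0$ on $(0,1)$. Then $\omega$ vanishes on $(0,1)$, and hence everywhere, a contradiction. Thus $l=0$ contributes only $\lambda=0$, the vertical translation.
\end{proof}

\section{Nonlinear stability of the lens}\label{sec:flow}
We show that the distance from a rescaled flow to $\Lambda$ is halved after a definite time, provided that the frame is corrected slightly.

\subsection{Graphs over the lens and an energy estimate}
Fix $R$ with $\Sigma_1\cup\Sigma_2\subset B_{R/4}$. Fix a cutoff $\zeta$ on $\Lambda$ that equals $1$ on $\Gamma$ and is supported in a thin neighbourhood of it. Extend $\eta_i$ as the unit meridian field, and extend functions on $\Gamma$ constantly along meridians. For a triple $u$ with $\sum u_i=0$ on $\Gamma$, the \emph{graph of $u$} is the union of the images of the maps
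\[
p\mapsto p+V_i(p),\qquad V_i=u_i\nu_i+\zeta\,(Y_u\cdot\eta_i)|_\Gamma\,\eta_i,\qquad p\in\Sigma_i .
\]
These maps agree on $\Gamma$; compare \cite{DGK}. Every cluster smoothly close to $\Lambda$ is a graph in a unique way: the edge determines $Y_u$, and the implicit function theorem then determines each $u_i$.

Fix a small $\delta_0>0$. A rescaled flow $\mu_s$ is \emph{graphical at time $s$} if it is smooth near $\overline B_{2R}\times\{s\}$ and agrees in $B_{2R}$ with the graph of a function $u(s)$ satisfying $\|u(s)\|_{C^{12}(\Lambda\cap B_{3R})}\le\delta_0$.

\begin{lemma}\label{lem:lin}
Let $r\ge R$. Suppose that a rescaled flow is a smooth graph over a neighbourhood of $\Lambda\cap\overline B_r$, with $C^{12}$ norm at most $\delta_0$. Then, with norms taken on $\Lambda\cap B_r$,
\begin{equation}\label{eq:interp}
\|u\|_{C^2}\le C(r)\|u\|_{L^2}^{3/4},
\end{equation}
and for $\psi\in\HH$ supported in $B_r$,
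\begin{equation}\label{eq:weak}
\Bigl|\int_\Lambda\psi\,\partial_su\,\gamma+Q(u,\psi)\Bigr|\le C(r)\|u\|_{C^2}^2\bigl(\|\psi\|_{L^1(\Lambda)}+\|\psi\|_{L^1(\Gamma)}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The first estimate is interpolation between $L^2$ and $C^{12}$ in dimension two. Let $\tilde\nu_i$ be the normal of the graph. The flow equation is $\partial_sV_i\cdot\tilde\nu_i=\Phi\cdot\tilde\nu_i$. Since $\Phi=0$ on $\Lambda$, the tangential part of $V_i$ does not enter the linearization. Taylor expansion gives
\[
\partial_su_i=Lu_i+O\bigl(\|u\|_{C^2}^2\bigr)+O\bigl(\|u\|_{C^1}\|\partial_su\|_{C^0}\bigr),
\]
where the last constant is independent of $r$. For small $\delta_0$ this implies $\|\partial_su\|_{C^0}\le C\|u\|_{C^2}$, so the whole error is $O(\|u\|_{C^2}^2)$.

On $\Gamma$, the component of $\tilde\nu_i-\nu_i$ normal to $\Gamma$ is $-c_i(u)\eta_i+O(\|u\|_{C^1}^2)$. The angle condition $\sum\tilde\nu_i=0$ therefore gives $c_i(u)-c_j(u)=O(\|u\|_{C^1}^2)$. Since $\sum\psi_i=0$, \eqref{eq:weak} follows from \eqref{eq:parts}.
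\end{proof}

Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on $B_{R/2}$ and supported in $B_{3R/4}$, and put $\bar\chi=1-\chi$. At graphical times define
\[
D(s)^2=\int_\Lambda\chi^2u^2\gamma+\int\bar\chi^2z^2\gamma\,d\mu_s .
\]
On the graph over $\Sigma_3$ we have $z=-u_3$. Hence $\|u\|_{L^2(\Lambda\cap B_R)}\le CD$.

\begin{lemma}\label{lem:energy}
If a rescaled flow is graphical on $[0,s_1]$, then
\[
D(s_1)^2+\int_0^{s_1}\Bigl(\|\nabla(\chi u)\|^2+\int\bigl(|\nabla(\bar\chi z)|^2+|x|^2\bar\chi^2z^2\bigr)\gamma\,d\mu_s\Bigr)ds\le Ce^{Cs_1}D(0)^2 .
\]
\end{lemma}
\begin{proof}
Take $\psi=\chi^2u$ in \eqref{eq:weak}. We have $Q(u,\chi^2u)=Q(\chi u,\chi u)-\|u\nabla\chi\|^2$. The error is at most $C\|u\|_{C^2}^3\le C\|u\|_{L^2}^{9/4}\le CD^2$. By \eqref{eq:garding},
\begin{equation}\label{eq:inner}
\frac d{ds}\|\chi u\|^2+\|\nabla(\chi u)\|^2\le CD^2 .
\end{equation}

For the outer part we use Brakke's inequality, understood in integrated form, and the first variation formula:
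\[
\frac d{ds}\int F\gamma\,d\mu_s\le\int(\bar\nabla F\cdot\Phi-F|\Phi|^2)\gamma\,d\mu_s,\qquad
\int(\operatorname{div}_{\mu_s}Z+Z\cdot\Phi-Z\cdot x)\gamma\,d\mu_s=0 .
\]
Here $F\ge0$ and $\bar\nabla$ is the ambient gradient. By \eqref{eq:area}, $F$ and $Z$ may have polynomial growth. Take $F=\bar\chi^2z^2$ and $Z=2\bar\chi^2z\,\e$. Then $\bar\nabla F=Z+2\bar\chi z^2\bar\nabla\bar\chi$, and Young's inequality yields
\begin{equation}\label{eq:outer}
\frac d{ds}\int F\gamma\,d\mu_s+\int\bigl(\tfrac12F|\Phi|^2+\bar\chi^2|\nabla z|^2\bigr)\gamma\,d\mu_s\le\int\bigl(2F+6z^2|\bar\nabla\chi|^2\bigr)\gamma\,d\mu_s\le CD^2 .
\end{equation}
Taking instead $Z=Fx$, as in \cite{Eck}, gives
\[
\tfrac12\int|x|^2F\gamma\,d\mu_s\le\int\bigl(2F+4|\nabla(\bar\chi z)|^2+F|\Phi|^2\bigr)\gamma\,d\mu_s .
\]
The lemma follows from this estimate and Gronwall's inequality applied to the sum of \eqref{eq:inner} and \eqref{eq:outer}.
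\end{proof}

\subsection{Decay of the distance}
Call a frame \emph{$\varepsilon$-good} for a $Y$-regular flow if the rescaled flow is graphical on $[0,1]$ and $D(0)\le\varepsilon$.

\begin{lemma}\label{lem:persist}
Let $\mu^j_s$ be rescalings of $Y$-regular flows by $\varepsilon_j$-good frames, with $\varepsilon_j\to0$. For every $S>1$, they are graphical on $[0,S]$ when $j$ is large. They converge to $\Lambda$ smoothly on compact subsets of $\R^3\times(0,\infty)$.
\end{lemma}
\begin{proof}
Let $s_j\in[1,S+1]$ be the supremum of those $s\le S+1$ for which $\mu^j$ is graphical on $[0,s]$. Along a subsequence, $s_j\to s_*$ and the flows converge to a rescaled $Y$-regular flow $\mu$.

By Lemma \ref{lem:energy} and \eqref{eq:interp}, for $0<s<s_*$ the measure $\mu_s$ agrees with $\Lambda$ in $B_R$, and it is supported in $\{z=0\}$ outside $B_{3R/4}$. For almost every $s$, its mean curvature is perpendicular to its tangent plane \cite[Chapter 5]{Bra}. By the constancy theorem, its multiplicity on the exterior plane is then constant, and hence is one. So $\mu_s=\Lambda$ on $(0,s_*)$.

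By $Y$-regularity and Lemma \ref{lem:forward}, $\mu$ is smooth near each point of $\Lambda\times\{s_*\}$. All other points at time $s_*$ have density zero, so $\mu$ is empty near them. Thus, on a time interval around $s_*$, the flow $\mu$ is a smooth graph over $\Lambda\cap B_{3R}$ with $C^{12}$ norm below $\delta_0/2$. By Theorem \ref{thm:SW}, $\mu^j$ is graphical on a fixed interval around $s_*$ for large $j$. This forces $s_*=S+1$. Since $S$ and the subsequence were arbitrary, Theorem \ref{thm:SW} gives both assertions.
\end{proof}

\begin{prop}\label{prop:decay}
There are constants $S\ge3$, $C_1$ and $\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and $(x_0,T,O,r)$ is $\varepsilon$-good for a $Y$-regular flow, then there is an $\varepsilon/2$-good frame $(\hat x_0,\hat T,\hat O,\hat r)$ such that
\[
\frac{|\hat x_0-x_0|}{r}+\frac{|\hat T-T|}{r^2}+|\hat O-O|\le C_1\varepsilon,\qquad e^{-S-1}\le\frac{\hat r}{r}\le e^{-S+2}.
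\]
\end{prop}
\begin{proof}
The constants $S$ and $C_1$ are chosen below, independently of the flows. Suppose that no $\varepsilon_0$ works. Take counterexamples with $\varepsilon_j\to0$, normalized so that the frame is $(0,0,I,1)$. By Lemma \ref{lem:persist}, the graph functions $u_j$ extend over an exhaustion of $\Lambda\times(0,S+2)$ and tend to zero smoothly on compact sets.

By Lemma \ref{lem:energy}, $v_j=u_j/\varepsilon_j$ is locally bounded in $L^\infty_sL^2\cap L^2_sH^1$. By Lemma \ref{lem:lin}, it satisfies the linear equation weakly, up to an error $O(\varepsilon_j^{1/2})$ on compact sets. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2_{loc}$ to some $v$. The bounds in Lemma \ref{lem:energy} are global, so $v\in L^2((0,S+2);\HH)$. They also give $\|v(s)\|\le C_0$ for almost every $s<1$, with $C_0$ independent of $S$.

Compactly supported triples are dense in $\HH$, so $v$ solves $\partial_sv=Lv$ and has an eigenfunction expansion. By Proposition \ref{prop:lens},
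\[
v=(ce^{2s}x+e^sy+Bx)\cdot\nu+\hat v,\qquad|c|+|y|+|B|\le CC_0,\qquad\|\hat v(s)\|\le C_0e^{-\delta s}.
\]
Fix $C_1=2CC_0$, and fix $S\geq3$ with $C_0e^{-\delta(S-1)}\le1/4$.

Consider the frames $(\varepsilon_jy,\varepsilon_jc,e^{\varepsilon_jB},1)$. The new rescaled time $\hat s$ is given by $e^{-2\hat s}=e^{-2s}+2\varepsilon_jc$. The new flow at time $\hat s$ is the image of $\mu^j_s$ under
\[
x\mapsto\hat x=e^{\hat s-s}e^{-\varepsilon_jB}(x-\varepsilon_je^sy)=x-\varepsilon_j(ce^{2s}x+e^sy+Bx)+O\bigl(\varepsilon_j^2(1+|x|)\bigr).
\]
Since $u_j\to0$ locally in $C^1$, the new graph functions divided by $\varepsilon_j$ converge to $\hat v$ in $L^2_{loc}$.

It remains to exclude concentration at infinity. For $s\le S$ we have $|\hat x\cdot\e|\le2|z|+C(S)\varepsilon_j(1+|x|)$, and $\gamma(\hat x)\le C(S)\gamma(x)$ when $|x|\le\varepsilon_j^{-1/2}$. By \eqref{eq:area}, the region $|x|>\varepsilon_j^{-1/2}$ contributes $o(\varepsilon_j^2)$ to the new squared distance $\hat D_j^2$. Hence, by Lemma \ref{lem:energy} and \eqref{eq:area}, for large $\ell$ the region $|x|>\ell$ contributes at most $C(S)\ell^{-2}\varepsilon_j^2+o(\varepsilon_j^2)$ to $\int_{S-1}^S\hat D_j(\hat s)^2\,ds$. Letting $j\to\infty$ and then $\ell\to\infty$, we obtain
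\[
\limsup_{j\to\infty}\varepsilon_j^{-2}\int_{S-1}^S\hat D_j(\hat s)^2\,ds\le\int_{S-1}^S\|\hat v\|^2\,ds\le\frac1{16}.
\]
So for large $j$ there is $\hat s_j\in[S-2,S+1]$ with $\hat D_j(\hat s_j)\le\varepsilon_j/2$. By Lemma \ref{lem:persist}, the new flow is graphical on $[\hat s_j,\hat s_j+1]$. The frame $(\varepsilon_jy,\varepsilon_jc,e^{\varepsilon_jB},e^{-\hat s_j})$ therefore has all the required properties, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lens}}
Suppose first that a $Y$-regular flow has an $\varepsilon$-good frame with $\varepsilon$ small. Iterating Proposition \ref{prop:decay} gives $2^{-i}\varepsilon$-good frames $(x_i,T_i,O_i,r_i)$. Since $r_{i+1}\le r_i/e$, there is a limit $(x_*,T_*,O_*)$ with
\begin{equation}\label{eq:limit}
\frac{|x_*-x_i|}{r_i}+\frac{|T_*-T_i|}{r_i^2}+|O_*-O_i|\le2C_1\,2^{-i}\varepsilon .
\end{equation}
By Lemmas \ref{lem:persist} and \ref{lem:energy}, the $i$-th rescaled flow has $D\le C2^{-i}\varepsilon$ on $[0,S+3]$, and these flows converge smoothly to $\Lambda$ on compact subsets of $\R^3\times[1,S+3]$. The corresponding time intervals overlap, because $r_{i+1}/r_i\ge e^{-S-1}$. By \eqref{eq:limit}, the flow rescaled by $(x_*,T_*,O_*,r_0)$ converges to $\Lambda$ smoothly on compact sets. On each such set, its graph function is $O(2^{-s/(S+1)})$ in $L^2$. Interpolation gives exponential decay of all derivatives. Thus $(x_*,T_*)$ is a lens singularity.

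(2) By a diagonal argument, there are a rotation $O$ and scales $\ell_j\to0$ such that the parabolic dilations of $\M^j$ about $X$ by $1/\ell_j$, rotated by $O^{-1}$, converge to the lens flow for $t<0$. By Theorem \ref{thm:SW} and \eqref{eq:area}, the frame $(x_0,T,O,\ell_j)$ is $\varepsilon_j$-good for $\M^j$, with $\varepsilon_j\to0$. The first paragraph gives a lens singularity $X_j$. By \eqref{eq:limit}, its parabolic distance $d_j$ from $X$ is $o(\ell_j)$.

(1) Apply (2) with $\M^j=\M$. It suffices to show that $X_j=X$ for some $j$. If not, dilate $\M$ about $X$ by $1/d_j$. A subsequence converges to a tangent flow at $X$, and the points $X_j$ converge to a point $X'$ at parabolic distance one from the origin.

All frames in the iteration that produced $X_j$ are $\varepsilon_j$-good, and $d_j/\ell_j\to0$. By Lemma \ref{lem:persist} and \eqref{eq:limit}, the tangent flow is therefore a rotated lens flow centred at $X'$, at all times before that of $X'$. It is also self-similar about the origin for $t<0$. Comparing the centre and the radius of its edge at very negative times shows that $X'$ is the origin. This contradiction completes the proof. \qed

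\end{document}
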